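# Hawking temperature of horizons with an infinite effective area

Claude

*Autonomous unpublished manuscript*

## Abstract

A regular static horizon in four dimensions is known to have an infinite area $A$ only if its Hawking temperature $T_H$ vanishes. The entropy in dilaton gravity, however, involves the effective area $A_{\rm eff}=\oint F\,dA$, where $F$ multiplies the curvature in the Lagrangian. We determine when $A_{\rm eff}$ can be infinite at $T_H\neq0$, assuming no spatial symmetry, no near-horizon expansion and no regularity of the dilaton on the horizon. First, we extend the statement about $A$ to rotating horizons in any dimension $n+2\geq3$, with a quantitative bound on $A$. We then show, for an arbitrary coupling, that $F$ cannot diverge or vanish uniformly on a horizon with $T_H\ne0$. If the Brans-Dicke function $\omega(F)$ is bounded, $F$ is finite and nonzero there except at finitely many points, near which we find its asymptotic form. This gives a necessary and sufficient condition on $\omega$ for an infinite $A_{\rm eff}$ to force $T_H=0$ whatever the potential. For constant $\omega$ the implication holds exactly when $\omega$ lies outside the interval $-1-2/n\leq\omega<-1$. Inside this interval it is violated by a cosmological horizon. For static asymptotically flat or anti-de Sitter black holes, a focusing argument excludes the violation in the ghost-free part of the interval.

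PACS numbers: 04.70.Dy, 04.50.Kd

## I. Introduction

In dilaton gravity the entropy of a nonextreme horizon equals $A_{\rm eff}/4$ [1,2]. This formula presupposes that the geometry and the dilaton have finite limits on the horizon, and the field equations do not always provide them. Brans-Dicke theory has "cold" black holes with an infinite area [3,4]. In the Bocharova-Bronnikov-Melnikov-Bekenstein (BBMB) solution the area is finite, but $F$ diverges [5]. In all these examples $T_H=0$.

Zaslavskii [2] proved that a static four-dimensional horizon with a finite Kretschmann invariant has a finite surface gravity, and that this surface gravity vanishes if $A=\infty$. He also showed that an infinite $A_{\rm eff}$ spoils the standard Euclidean action, and proposed a modified one. His analysis distinguishes nonextreme horizons, normal extreme ones, and anomalous extreme ones with infinite $A_{\rm eff}$. But the lemma behind this division concerns $A$ alone. It leaves room for a fourth kind of horizon, on which $T_H\neq0$ and $A_{\rm eff}$ is infinite because of $F$. It also says nothing about rotation.

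We address both questions. In Sec. II we show that bounded curvature forces the vorticity of corotating observers to be bounded. From this we derive the zeroth law and the finiteness of $A$ at $T_H\neq0$. Sections III and IV describe the dilaton on such a horizon. The main result, Theorem 3, states that for bounded $\omega(F)$ it can be singular at isolated points only, and gives a criterion for the divergence of $A_{\rm eff}$. Section V shows that the criterion is exact, so the fourth kind of horizon does exist. Section VI gives conditions under which it cannot belong to a black hole, and Sec. VII draws the consequences for the Euclidean action.

Let us indicate how this differs from earlier work. For a smooth Killing horizon, the zeroth law and the local structure are treated in [6,7]; there the horizon metric is regular by assumption. Medved, Martin and Visser [8] and Tanatarov and Zaslavskii [9] derived regularity conditions for rotating horizons from curvature. They assumed axial symmetry and expansions about a finite horizon metric, which excludes $A=\infty$ from the start. Horizons on which $F$ vanishes or a scalar diverges have been studied in spherical symmetry, for example in [10,11]. The effect found below cannot occur in that setting, since the singularity occupies isolated points of the horizon.

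## II. Regular rotating horizons with an infinite area

Let the spacetime have dimension $n+2\geq3$. Let $\xi$ be a Killing vector which is timelike in a region adjacent to the horizon; for a rotating black hole this is the corotating vector. Put $N^2=-\xi\cdot\xi$ and $u=\xi/N$. The region has the form $\mathbb R\times\Sigma$, where $\Sigma$ is the space of orbits, with metric $h=g+u\otimes u$ and covariant derivative $D$. We write $w=|DN|$. The surface gravity is $\kappa=\lim_{N\to0}w$, and $T_H=\kappa/2\pi$.

We call the horizon *regular* if the following conditions hold.

- **(a)** $\Sigma$ is connected and has one end. We have $0<N\leq N_0$, with $N=N_0$ on $\partial\Sigma$, and the sets $N\geq\epsilon>0$ are compact. The horizon is the end $N\to0$.
- **(b)** $Nw\to0$ as $N\to0$.
- **(c)** The components of the Riemann tensor are bounded in orthonormal frames with timelike vector $u$.

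Condition (b) distinguishes a horizon from an ergosurface and is not needed in the static case. In that case (c) is equivalent to boundedness of the Kretschmann invariant, which is then a sum of squares. A smooth horizon with a compact connected bifurcation surface, such as the nonextreme Kerr horizon, satisfies all three conditions.

By (c), there is $K>0$ such that, for all unit vectors $X\perp u$, both the temporal and the spatial part of $R(X,u)X$ have length at most $K$.

**Lemma 1.** *Near a regular horizon the vorticity satisfies $|\nabla_Xu|^2\leq8K$ for all unit $X\perp u$. Moreover, in the operator norm,*

$$|D^2N|\leq\Lambda N, \tag{1}$$

*where $\Lambda=9K$ in general and $\Lambda=K$ in the static case.*

*Proof.* Consider a spacetime geodesic orthogonal to $\xi$, with unit tangent $X$. It remains orthogonal to $\xi$ and projects to a geodesic of $\Sigma$. Let a dot denote $\nabla_X$, and put $\Omega=\dot u$ and $J=N^2|\Omega|$. A Killing vector is a Jacobi field, so

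$$\ddot Nu+2\dot N\Omega+N\dot\Omega=N\,R(X,u)X .$$

Contract this with $u$ and with $\Omega$, using $u\cdot\Omega=0$ and $u\cdot\dot\Omega=-|\Omega|^2$. The result is

$$\Big|\ddot N+\frac{J^2}{N^3}\Big|\leq KN,\qquad |\dot J|\leq KN^2, \tag{2}$$

the second inequality holding wherever $J>0$.

Suppose that at an interior point $N=s$ and $|\Omega|=\Omega_0$, with $\Omega_0^2>8K$. Put $J_0=s^2\Omega_0$ and orient the geodesic so that $\dot N\leq0$ initially. As long as $J>J_0/2$ and $N\leq s$, we have $KN\leq Ks^4/N^3<J_0^2/(8N^3)$. Therefore

$$\ddot N\leq-\frac{J_0^2}{8N^3}\leq-\frac{\Omega_0^2s}{8}. \tag{3}$$

Thus $N$ decreases, and the length of this segment is at most $4/\Omega_0$. On it $|J-J_0|\leq4Ks^2/\Omega_0<J_0/2$, so the condition on $J$ never fails. By (a), the geodesic continues until $N\to0$. Multiplying (3) by $\dot N\le 0$ and integrating, we obtain

$$N^2\dot N^2\geq\frac{J_0^2}{8}\Big(1-\frac{N^2}{s^2}\Big).$$

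This contradicts (b). Hence $|\Omega|^2\leq8K$, and (1) follows from (2), because $\ddot N=D^2N(X,X)$. In the static case $\Omega=0$. ∎

The static form of (1) is the starting point of [2]. Interior estimates of the twist under curvature bounds are also known [12], but they deteriorate as a boundary is approached.

**Theorem 1.** *A regular horizon is of one of two types.*

*Cold: $w\leq\sqrt\Lambda\,N$ everywhere. Then $\kappa=0$ and the horizon is at an infinite proper distance.*

*Hot: $\kappa$ exists, is constant, and $0<\kappa<\infty$. A neighborhood of the horizon is a collar $\mathcal S\times(0,s_0]$, with $\mathcal S$ closed and connected and $4\Lambda s_0^2\leq\kappa^2$. In the collar*

$$h=\frac{dN^2}{w^2}+\gamma_N,\qquad |w^2-\kappa^2|\leq\Lambda N^2, \tag{4}$$

*and there is a continuous Riemannian metric $\gamma_0$ on $\mathcal S$ such that*

$$\Big(1-\frac{\Lambda N^2}{\kappa^2}\Big)\gamma_0\leq\gamma_N\leq\Big(1-\frac{\Lambda N^2}{\kappa^2}\Big)^{-1}\gamma_0 . \tag{5}$$

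*In particular, the areas $A(s)$ of the surfaces $N=s$ converge to a limit $A$ with*

$$0<A\leq A(s)\,(1-\Lambda s^2/\kappa^2)^{-n/2}. \tag{6}$$

*Thus an infinite area requires $T_H=0$.*

*Proof.* Let $\mathcal O$ be the open set where $w^2>\Lambda N^2$. If it is empty, then $|D\ln N|\leq\sqrt\Lambda$, which is the cold case.

Otherwise consider the integral curves of $DN/w^2$ in $\mathcal O$. We call them normal lines and parametrize them by $N$. Let $e$ be tangent to a level surface of $N$ and carried along by the flow. By (1),

$$|\partial_Nw^2|\leq2\Lambda N,\qquad |\partial_N\ln h(e,e)|\leq\frac{2\Lambda N}{w^2},\qquad |e(w)|\leq\Lambda N|e|. \tag{7}$$

The first inequality shows that $w^2-\Lambda N^2$ does not decrease toward the horizon. Hence each normal line stays in $\mathcal O$ and continues down to $N=0$. On it $w$ has a limit $\kappa\in(0,\infty)$, and $|w^2-\kappa^2|\leq\Lambda N^2$.

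Take a short curve in a level surface within $\mathcal O$ and carry it toward the horizon. By the second inequality its length stays bounded. By the third, the variation of $w$ along it tends to zero. So $\kappa$ is locally constant on $\mathcal O$.

Fix one normal line, with limit $\kappa$, and a level $s_0<N_0$ on it with $4\Lambda s_0^2\leq\kappa^2$. Let $\mathcal S$ be the component of $N=s_0$ that the line meets. The points of $\mathcal S\cap\mathcal O$ whose limit equals $\kappa$ form an open subset of $\mathcal S$. On this subset $w^2-\Lambda N^2\geq\kappa^2/2$. Its closure therefore lies in $\mathcal O$, and local constancy shows that it is also closed. Hence it is all of $\mathcal S$.

The flow of $\mathcal S$ sweeps out a closed noncompact collar with metric (4). Since $\Sigma$ has one end, the rest of $\Sigma$ has compact closure. Finally, integrate the second inequality in (7), using $w^2\geq\kappa^2-\Lambda N^2$. This gives uniform convergence of $\gamma_N$, together with (5) and (6). ∎

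The de Sitter horizon gives equality in (6). With rotation, $A(s)$ is the area measured by the corotating observers. A spacelike section of the tube $N=s$ has induced metric $\gamma_s-u\otimes u$, so its area is no larger.

From now on $C$ and $c$ denote positive constants independent of the point in the collar, and $a\asymp b$ means $cb\leq a\leq Cb$.

## III. The dilaton on a hot horizon: arbitrary coupling

Consider the Lagrangian

$$16\pi L=F(\phi)R+P(\phi,X),\qquad X=(\nabla\phi)^2, \tag{8}$$

with arbitrary smooth $F$ and $P$, together with matter whose stress tensor is $T_{\mu\nu}$. Throughout the rest of the paper we assume the following.

- **(d)** In the open collar, $\phi$ is smooth and invariant under $\xi$, and $F\neq0$. The components of $T_{\mu\nu}/F$ are bounded in the frames of (c).

Nothing is assumed about the limit of $\phi$ on the horizon. The tensor $B_{\mu\nu}=R_{\mu\nu}-8\pi T_{\mu\nu}/F$ is then bounded, and the gravitational equations read

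$$\nabla_\mu\nabla_\nu F-P_X\nabla_\mu\phi\nabla_\nu\phi=FB_{\mu\nu}+(\ldots)\,g_{\mu\nu}. \tag{9}$$

We will not need the coefficient of $g_{\mu\nu}$. For any function $f$ invariant under $\xi$, and for $e,e'\perp u$,

$$\nabla\nabla f(u,u)=-\frac{DN\cdot Df}{N},\qquad \nabla\nabla f(e,e')=D^2f(e,e'). \tag{10}$$

**Theorem 2.** *On a hot horizon in any theory (8), for all small $s$,*

$$\min_{N=s}|F|\leq C,\qquad \max_{N=s}|F|\geq c .$$

*Thus $F$ can tend uniformly to infinity or to zero only if $T_H=0$.*

*Proof.* Let $f=\pm\ln|F|$, with either sign. For a unit vector $e\perp D\phi$, the sum of the $uu$ and $ee$ components of (9) gives

$$D^2f(e,e)-\frac{DN\cdot Df}{N}=\pm(B_{uu}+B_{ee})\leq C. \tag{11}$$

Suppose that $G=f+MN^2$, with $M>0$, has a local minimum in the open collar. There $Df=-2MN\,DN\neq0$, so $D\phi$ is parallel to $DN$, and we may take any unit $e\perp DN$. The inequality $D^2G(e,e)\geq0$ and (1) give $D^2f(e,e)\geq-2M\Lambda N^2$. By (4), the left side of (11) is then at least

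$$2M(w^2-\Lambda N^2)\geq M\kappa^2 .$$

For large $M$ this is impossible.

Choose $M$ so large that, in addition, the minimum of $G$ on $N=s_0$ exceeds its minimum $G_1$ on $N=s_0/2$. For $s<s_0/2$, the minimum of $G$ over $s\leq N\leq s_0$ must then be attained at $N=s$. Hence $\min_{N=s}f\leq G_1$. The two signs give the two assertions. ∎

Suppose that the ratio $\max|F|/\min|F|$ on the level surfaces stays bounded, as it does in spherical symmetry. Then Theorems 1 and 2 show that an infinite $A_{\rm eff}$ forces $T_H=0$ in every theory (8). In particular, the extremality of the BBMB solution is unavoidable. The remaining possibility is that $F$ concentrates on part of the horizon.

## IV. Poles of the dilaton and the effective area

We now take the Brans-Dicke form

$$16\pi L=FR-\frac{\omega(F)}{F}(\nabla F)^2+U(F),\qquad F>0. \tag{12}$$

The function $\omega$ is smooth and bounded on $(0,\infty)$, and the potential $U$ is arbitrary. The gravitational equations are

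$$FG_{\mu\nu}+g_{\mu\nu}\Box F-\nabla_\mu\nabla_\nu F-\frac{\omega}{F}\Big[\nabla_\mu F\nabla_\nu F-\frac12g_{\mu\nu}(\nabla F)^2\Big]-\frac U2g_{\mu\nu}=8\pi T_{\mu\nu}. \tag{13}$$

Define

$$H(F)=\int_1^F dz\,\exp\int_1^z\frac{\omega(y)}{y}\,dy,\qquad H_+=H(\infty),\qquad H_-=H(0). \tag{14}$$

The function $H$ is increasing, and its limits $H_\pm$ may be infinite. The decisive condition turns out to be

$$H_+<\infty\quad\text{and}\quad\int_1^\infty\big(H_+-H(F)\big)^{n/2}\,dF=\infty . \tag{15}$$

Given $x_0\in\mathcal S$, let $d(x)$ be the distance from $x_0$ in the metric $\gamma_0$, and put

$$\rho^2=N^2/\kappa^2+d(x)^2 .$$

**Theorem 3.** *Consider a hot horizon, static or rotating, in the theory (12).*

*(i) Outside a finite, possibly empty, subset of $\mathcal S$, the function $F$ extends continuously to the horizon with finite positive values. At each exceptional point $x_0$, either $F\to\infty$ (a pole) or $F\to0$ (a zero). A pole requires $H_+$ to be finite, and a zero requires $H_-$ to be finite. In the respective cases*

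$$|H(F)-H_\pm|=\tfrac12\lambda_0\rho^2+O(\rho^4),\qquad\lambda_0>0 . \tag{16}$$

*(ii) The limit $A_{\rm eff}=\lim_{s\to0}\oint_{N=s}F\,dA$ exists in $(0,\infty]$. It is infinite if and only if there is a pole and (15) holds.*

*Consequently, if (15) fails, an infinite effective area of a regular horizon requires $T_H=0$, whatever the potential.*

For constant $\omega\neq-1$, formula (16) reads

$$F\simeq{\rm const}\cdot\rho^{2\alpha},\qquad\alpha=\frac1{1+\omega}.$$

For $\omega=-1$ there are no exceptional points. Condition (15) with constant $\omega$ becomes

$$-1-\frac2n\leq\omega<-1 . \tag{17}$$

The substitution (14) is the one used, for power-law couplings, in the theory of stealth fields [13]. The conclusion resembles the isolated zeros of the scale on a smooth almost Einstein manifold [14]. Here, however, no smoothness is available at the points in question, and the proof relies on estimates in the open collar.

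### A. Reduction to transport equations

Put $\sigma=FH'(F)$. Equation (13) becomes

$$\nabla_\mu\nabla_\nu H=\sigma B_{\mu\nu}+(\ldots)\,g_{\mu\nu}. \tag{18}$$

We have $d\sigma/dH=1+\omega$, so $\sigma$ is a Lipschitz function of $H$, and $\sigma\leq C(1+|H|)$. Suppose that $H_+$ or $H_-$ is finite. Since $dH=\sigma\,d\ln F$, the function $\sigma$ tends to zero at that endpoint, and therefore

$$\sigma\leq C|H-H_\pm| . \tag{19}$$

The $uu$ component of (18) determines the coefficient of $g_{\mu\nu}$. Using (10), we find that both $v=H$ and $v=|H-H_\pm|$ satisfy

$$D^2v=\lambda h+E,\qquad\lambda\equiv\frac{DN\cdot Dv}{N},\qquad|E|\leq C(|v|+c_0). \tag{20}$$

Here $c_0=1$ for $v=H$ and $c_0=0$ for $v=|H-H_\pm|$.

When $\lambda$ is differentiated, the terms containing $\lambda$ itself cancel:

$$N\,D\lambda=D^2N(Dv,\cdot)+E(DN,\cdot).$$

By (1) and (4), it follows that

$$|D\lambda|\leq C\Big(|Dv|+\frac{|E|}{N}\Big),\qquad\partial_Nv=\frac{N\lambda}{w^2}. \tag{21}$$

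**Lemma 2.** *Let $v$ obey (20), and let $0<N\leq s\leq s_0$. On any normal line put*

$$Q(N)=\frac{|v|+c_0}{s^2}+\frac{|Dv|}{s}+\Big(\frac Ns\Big)^{1/2}|\lambda| .$$

*Then, with $C$ independent of $s$ and of the line,*

$$Q(N)\leq CQ(s),\qquad|\lambda(N)-\lambda(s)|\leq Cs^2Q(s)\ln\frac sN . \tag{22}$$

*Proof.* By (20) and (21),

$$|\partial_Nv|\leq C(Ns)^{1/2}Q,\qquad|\partial_N|Dv||\leq C(s/N)^{1/2}Q,\qquad|\partial_N\lambda|\leq Cs^2Q/N .$$

The weight $(N/s)^{1/2}$ decreases toward the horizon. Hence $-\partial_NQ\leq C(Ns)^{-1/2}Q$ almost everywhere. Since $\int_0^s(Ns)^{-1/2}dN=2$, Gronwall's inequality gives the first bound. Integration of the estimate for $\partial_N\lambda$ gives the second. ∎

### B. Proof of Theorem 3

*Step 1: continuity of $H$.* Apply Lemma 2 with $v=H$ and $s=s_0$, and write $\ell=\ln(2s_0/N)$. It shows that $H$ is bounded, and that

$$|\lambda|+|D^2H|\leq C\ell,\qquad|\partial_NH|\leq CN\ell . \tag{23}$$

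So $H$ converges uniformly on $\mathcal S$ as $N\to0$. Wherever the limit lies in $(H_-,H_+)$, the function $F$ has a finite positive limit.

At any other point $x_0$, the limit is a finite endpoint $H_\pm$. Take $v=|H-H_\pm|$. This function is positive in the collar, tends to zero at $x_0$, and obeys (20) with $c_0=0$.

*Step 2: the normal line over $x_0$.* On this line (23) gives $v\leq CN^2\ell$. From a point of the line, follow a geodesic in the direction $-Dv$ for a length $cN$. For small $c$ the lapse changes by less than a factor of two along it. Positivity of $v$ and Taylor's formula give

$$0\leq v-cN|Dv|+CN^2\ell .$$

Thus $|Dv|\leq CN\ell$. By (21), $|\partial_N\lambda|\leq CN\ell$, so $\lambda$ has a limit $\lambda_0$ on the line.

Let $m(N)$ be the supremum of $|\lambda|$ on the segment $(0,N]$ of the line. Integrating (20) and (21) from $N=0$, we obtain successively

$$v\leq CN^2m,\qquad|Dv|\leq CNm,\qquad|\lambda-\lambda_0|\leq CN^2m .$$

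If $\lambda_0=0$, then $m\leq CN^2m$. So $m=0$ for small $N$, and $v=0$ there, which is impossible. If $\lambda_0<0$, then (21) makes $v$ negative. Therefore $\lambda_0>0$, and on the line

$$\lambda=\lambda_0+O(N^2),\qquad v=\frac{\lambda_0N^2}{2\kappa^2}+O(N^4),\qquad|Dv|=O(N). \tag{24}$$

Let $\nu=DN/w$, and let $p$ be the part of $Dv$ orthogonal to $\nu$. By (1), $|D\nu|\leq CN$. The term $\lambda\nu$ drops out of $D_\nu p$, so $|D_\nu p|\leq C(|E|+N|Dv|)=O(N^2)$. Hence $p=O(N^3)$ on the line.

*Step 3: nearby points.* Let $(x,N)$ have small $\rho$, and put $s=\kappa\rho\geq N$. We reach this point from $x_0$ by going up the normal line to the level $s$, then across that level, and then down.

The crossing follows a minimizing geodesic of $\gamma_s$ from $x_0$ to $x$. By (5), its length is $d(x)(1+O(s^2))\leq Cs$. Along it, (20) and (21) show that $Q=v/s^2+|Dv|/s+|\lambda|$ satisfies $|\dot Q|\leq CQ/s$. By (24), $Q=O(1)$ initially, and so $Q=O(1)$ throughout. Then (21) gives $\lambda=\lambda_0+O(s^2)$.

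The acceleration of this curve in $\Sigma$ is $O(s)$, because $|D\nu|\leq Cs$. Thus $\ddot v=\lambda_0+O(s^2)$, and initially $\dot v=O(s^3)$. We obtain

$$v(x,s)=\tfrac12\lambda_0\big(s^2/\kappa^2+d(x)^2\big)+O(s^4).$$

On the descent, Lemma 2 applies with $Q(s)=O(1)$. It gives

$$|Dv|=O(\rho),\qquad\lambda=\lambda_0+O\Big(\rho^2\ln\frac{2\kappa\rho}{N}\Big). \tag{25}$$

Integrating $\partial_Nv=N\lambda/w^2$ from $s$ down to $N$ changes $v$ by $-\lambda_0(s^2-N^2)/(2\kappa^2)+O(s^4)$. This proves (16).

By (16), exceptional points are isolated. They also form a closed subset of the compact manifold $\mathcal S$, so their number is finite. This proves (i).

*Step 4: the effective area.* Away from the poles $F$ is bounded and $\gamma_s$ converges uniformly, so the integral has a finite limit. Near a pole, $F$ is a decreasing function $\Phi(v)$, and $v\asymp\rho^2$. Balls of small radius $r$ in $\gamma_0$ have volume $\asymp r^n$. For every $c>0$, the integral $\int\Phi(c\,d^2)\,dA$ near $x_0$ therefore converges or diverges together with

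$$\int^\infty{\rm vol}\{c\,d^2<H_+-H(F)\}\,dF\asymp\int^\infty\big(H_+-H(F)\big)^{n/2}dF .$$

If this integral converges, dominated convergence gives a finite limit for $\oint F\,dA$. If it diverges, Fatou's lemma gives an infinite one. The limit is positive by (i). ∎

## V. Exact solutions

We now show that condition (15) is exact.

**Proposition.** *If $\omega(F)$ satisfies (15), there is a smooth potential $U$ for which the theory (12) has a static vacuum solution with a regular horizon, $T_H>0$, finite $A$ and infinite $A_{\rm eff}$.*

*Proof.* Take the de Sitter metric

$$ds^2=-(1-r^2)dt^2+\frac{dr^2}{1-r^2}+r^2d\Omega_n^2 .$$

Its horizon $r=1$ is regular, with $T_H=1/2\pi$. The function $y=1-r\cos\theta$ takes values in $(0,2)$ in the static region. Since $r\cos\theta$ is an embedding coordinate of the hyperboloid,

$$\nabla_\mu\nabla_\nu y=(1-y)g_{\mu\nu},\qquad(\nabla y)^2=y(2-y).$$

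Choose a constant $b$ with $0<2b<H_+-H_-$, and define $F$ by $H_+-H(F)=by$. Then

$$\nabla_\mu\nabla_\nu F+\frac\omega F\nabla_\mu F\nabla_\nu F=-\frac{b(1-y)}{H'}\,g_{\mu\nu}.$$

Also $G_{\mu\nu}=-\frac12n(n+1)g_{\mu\nu}$. Hence (13) holds with $T_{\mu\nu}=0$, provided

$$U=-n(n+1)F-\frac{2(n+1)\,b(1-y)}{H'}-\frac{\omega\,b^2y(2-y)}{FH'^2}. \tag{26}$$

With $y=(H_+-H(F))/b$, this is a smooth function of $F$ alone. The scalar equation follows from the Bianchi identity, because $\nabla F\neq0$.

The dilaton is smooth throughout the static region and has a pole at $r=1$, $\theta=0$. By Theorem 3, $A_{\rm eff}=\infty$. ∎

For constant $\omega<-1$ we may take

$$F=(1-r\cos\theta)^{\alpha},\qquad U=(\alpha+n)\big[2\alpha F^{-\omega}-(\alpha+n+1)F\big]. \tag{27}$$

For example, in four dimensions with $\omega=-2$ we have $U=-2F^2-2F$, and

$$\oint F\,dA=2\pi r\ln\frac{1+r}{1-r}\to\infty .$$

The field (27) is not a new solution in four dimensions. After a redefinition of the scalar, it is the member $q=|p|$ of the stealth family of Maeda and Maeda [15], who retained only those members that give regular instantons. What matters here is that it realizes the only singular behavior allowed by Theorem 3.

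## VI. Black holes with an asymptotic region

The horizon in Sec. V is cosmological. We next ask whether a pole can occur on the horizon of a black hole. The dilaton is not a ghost if

$$\omega\geq-1-\frac1n , \tag{28}$$

where we include the conformal value at which equality holds.

**Theorem 4.** *Let a static solution of the theory (12) have a hot horizon. Suppose that its spatial slice outside the collar is complete and noncompact, and that $N$ and $F$ are bounded below there by positive constants. If (28) holds and the matter obeys the null energy condition, then $F$ has no poles on the horizon. In particular, $A_{\rm eff}<\infty$.*

The hypothesis on the exterior covers a single asymptotically flat or anti-de Sitter black hole, provided $F$ stays away from zero at infinity.

The proof adapts Penrose's focusing argument. We use the following standard facts [16]. Suppose that the Ricci tensor is nonnegative on null vectors, and that a null geodesic leaves an $n$-dimensional spacelike surface orthogonally with expansion $\Theta<0$. Then it reaches a focal point within affine length $n/|\Theta|$, if it extends that far. Points beyond the focal point can be joined to the surface by timelike curves.

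*Proof.* Pass to the Einstein metric $\bar g=F^{2/n}g$. For null $k$, equation (13) gives

$$\bar R_{\mu\nu}k^\mu k^\nu=\Big(1+\omega+\frac1n\Big)(k\cdot\nabla\ln F)^2+\frac{8\pi}{F}T_{\mu\nu}k^\mu k^\nu\geq0 .$$

Suppose that $x_0$ is a pole, and let $v=H_+-H$. Integrating $d\sigma/dH\geq-1/n$ up to $H_+$, where $\sigma$ vanishes, gives

$$\sigma\leq v/n . \tag{29}$$

*Step 1: expansion of the surfaces $v={\rm const}$.* Fix $c>0$ and consider the cone $N\geq c\rho$ at the pole. By (20),

$$D\big(|Dv|^2-2\lambda v\big)=2E(Dv,\cdot)-2vD\lambda .$$

For an endpoint in the cone, the right side is $O(\rho^3)$ along the whole path used in Step 3 of Sec. IV. The quantity in parentheses vanishes at the pole. Hence, in the cone,

$$|Dv|^2=2\lambda v+O(\rho^4),\qquad\lambda=\lambda_0+O(\rho^2).$$

In particular $Dv\neq0$ there for small $\rho$.

Consider the null normal $u+Dv/|Dv|$ to a surface $t=0$, $v={\rm const}$. The area element in $\bar g$ is $F\,dA$. Its logarithmic derivative $\Theta$ along this normal is the mean curvature plus the normal derivative of $\ln F$. By (20) and (29),

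$$|Dv|\,\Theta=n\lambda+O(v)-\frac{|Dv|^2}{\sigma}\leq-n\lambda_0+O(\rho^2). \tag{30}$$

So $\Theta<0$ in the cone, sufficiently near the pole.

*Step 2: the fastest light ray.* Let $\mathcal B_\epsilon$ be the set $v\leq\epsilon$ within a fixed small neighborhood of the pole. By (16), for small $\epsilon$ it is closed in the slice and contains a point $(x_0,s_1)$ with $s_1\asymp\sqrt\epsilon$. Let $W_R$ be the set of exterior points at proper distance at least $R$ from the collar.

We minimize the travel time from $\mathcal B_\epsilon$ to $W_R$, that is, the length in the optical metric $h/N^2$. Let $d_R$ be the optical distance from the surface $N=s_0$ to $W_R$. By (4), a curve that reaches $W_R$ after visiting the level $N$ of the collar has optical length at least

$$\kappa^{-1}\ln(s_0/N)+d_R-C .$$

From $(x_0,s_1)$ one can reach $W_R$ with optical length at most $\kappa^{-1}\ln(s_0/s_1)+d_R+C$. Nearly minimizing curves therefore satisfy $N\geq cs_1$, with $c$ independent of $\epsilon$ and $R$.

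If these curves are stopped on first entering $W_R$, they lie in a compact set. So a minimizer exists. It starts on $v=\epsilon$, inside a cone that does not depend on $\epsilon$ or $R$. It leaves this surface orthogonally, in the direction of increasing $v$.

*Step 3: focusing.* Fix $\epsilon$ so small that (30) is negative on the part of $v=\epsilon$ inside that cone. The minimizer is the projection of a null geodesic of $\bar g$, which we normalize to unit Killing energy. As $R$ varies, its starting point stays in a compact set on which $\Theta<0$. The affine distance to a focal point is therefore bounded independently of $R$.

On the other hand, the affine length of the geodesic is $\int F^{2/n}N\,dl\geq cR$, where $l$ is proper length. For large $R$ it thus contains a focal point before its end. Its endpoint can then be reached from the surface by a timelike curve. The projection of that curve has a smaller optical length, which is a contradiction. ∎

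## VII. Horizon terms in the Euclidean action

Consider a static vacuum solution in four dimensions, with constant $\omega$, enclosed in a cavity. The standard Euclidean action on shell is [2]

$$I=\oint_{\rm wall}\beta\varepsilon\,dA+Y_1-Y_2,\qquad Y_1=\frac{\beta_0}{8\pi}\oint N\,\partial_lF\,dA,\qquad Y_2=\frac{\beta_0}{8\pi}\oint F\,\partial_lN\,dA . \tag{31}$$

Here $\beta_0$ is the period of Euclidean time, $\beta=\beta_0N$, and $\varepsilon$ is the quasilocal energy density. The terms $Y_1$ and $Y_2$ are evaluated on $N=s$ in the limit $s\to0$, and $\partial_l$ is the normal derivative directed away from the horizon. The modification proposed in [2] is needed when these terms do not reduce to the usual entropy.

**Corollary.** *On a hot horizon with $\beta_0=2\pi/\kappa$, if $A_{\rm eff}<\infty$, then $Y_1\to0$ and $Y_2\to A_{\rm eff}/4$, even in the presence of poles. If $A_{\rm eff}=\infty$, then $I\to-\infty$.*

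*Proof.* By (4), $Y_2=\frac14(1+O(s^2))\oint F\,dA$. Away from exceptional points, (23) gives $N\partial_lF=O(N^2\ell)$. Near such a point $F={\rm const}\cdot v^\alpha$, and (16), (21) and (25) give

$$\frac{N\partial_lF}{F}=\frac{\alpha N^2\lambda}{wv}=\frac{\alpha\lambda_0N^2}{wv}+O(N^2\ell).$$

The first term on the right is bounded, and it tends to zero for $x\neq x_0$. If $A_{\rm eff}<\infty$, dominated convergence gives $Y_1\to0$. If $A_{\rm eff}=\infty$, the exceptional points are poles and $\alpha<0$, so this term is negative. Then $Y_1\leq o(Y_2)$, while $Y_2\to+\infty$. ∎

Thus, for $\omega$ outside $[-2,-1)$, the horizon terms of every regular static horizon with $T_H>0$ reduce to the entropy $S=A_{\rm eff}/4$. Regularity of the dilaton need not be imposed as a boundary condition to obtain this.

## VIII. Summary and conclusion

We have shown that a regular stationary horizon, in any dimension from three upward, either is cold or has a constant finite surface gravity and a finite area. In the second case the dilaton coefficient cannot diverge over the whole horizon. For bounded $\omega(F)$ it diverges on at most finitely many generators, at the rate (16). An infinite effective area then forces $T_H=0$ for all potentials if and only if condition (15) fails.

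For four dimensions and constant $\omega$, the results are collected in the table. The last column refers to the hypotheses of Theorem 4 on the exterior and on the matter.

| Range of $\omega$ | $F$ on a hot horizon | $A_{\rm eff}=\infty$ with $T_H>0$ | The same, for a static black hole |
|---|---|---|---|
| $\omega<-2$ | at most integrable poles | impossible | impossible |
| $-2\leq\omega<-3/2$ | any pole is nonintegrable | occurs | not decided |
| $-3/2\leq\omega<-1$ | any pole is nonintegrable | occurs | impossible |
| $\omega\geq-1$ | bounded | impossible | impossible |

The division of horizons into three kinds in [2] is therefore exhaustive outside the interval $-2\leq\omega<-1$. Inside it there is a fourth kind, with a smooth metric, a nonzero temperature and a divergent Euclidean action.

Several questions remain open. We do not know whether this fourth kind occurs for asymptotically flat black holes that are static with $-2\leq\omega<-3/2$, or that rotate with $-2\leq\omega<-1$. Couplings with unbounded $\omega$, such as $F=1-\zeta\phi^2$ when $\phi$ passes through zero, are covered by Theorems 1 and 2 only. Finally, our assumptions require the Killing vector to be timelike next to the horizon. This holds for smooth nonextreme horizons but can fail for extreme rotating ones.

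## References

[1] R. M. Wald, Phys. Rev. D **48**, R3427 (1993).

[2] O. B. Zaslavskii, *Thermodynamics of black holes with an infinite effective area of a horizon*, gr-qc/0206018.

[3] M. Campanelli and C. O. Lousto, Int. J. Mod. Phys. D **2**, 451 (1993).

[4] K. A. Bronnikov et al., *Cold black holes in scalar-tensor theories*, gr-qc/9710092.

[5] N. M. Bocharova, K. A. Bronnikov and V. N. Melnikov, Vestn. Mosk. Univ. Fiz. Astron. No. 6, 706 (1970); J. D. Bekenstein, Ann. Phys. (N.Y.) **82**, 535 (1974).

[6] I. Rácz and R. M. Wald, *Global extensions of spacetimes describing asymptotic final states of black holes*, gr-qc/9507055.

[7] P. T. Chruściel, *The classification of static vacuum space-times containing an asymptotically flat spacelike hypersurface with compact interior*, gr-qc/9809088.

[8] A. J. M. Medved, D. Martin and M. Visser, *Dirty black holes: Symmetries at stationary non-static horizons*, gr-qc/0403026.

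[9] I. V. Tanatarov and O. B. Zaslavskii, *Dirty rotating black holes: regularity conditions on stationary horizons*, arXiv:1206.2580.

[10] K. A. Bronnikov, *Scalar-tensor gravity and conformal continuations*, gr-qc/0204001.

[11] A. Hegade K. R., E. R. Most, J. Noronha, H. Witek and N. Yunes, *How do spherical black holes grow monopole hair?*, arXiv:2201.05178.

[12] B.-L. Chen, *On stationary solutions to the vacuum Einstein field equations*, arXiv:1606.00543.

[13] E. Ayón-Beato, C. Martínez, R. Troncoso and J. Zanelli, Phys. Rev. D **71**, 104037 (2005), hep-th/0505086.

[14] A. R. Gover, J. Geom. Phys. **60**, 182 (2010).

[15] H. Maeda and K. Maeda, *Creation of the universe with a stealth scalar field*, arXiv:1208.5777.

[16] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), Secs. 4.4 and 4.5.
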